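\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\II}{\mathscr{I}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\DB}{\underline{\Omega}^0}

\begin{document}
\title[Secant varieties are Du Bois]{A short proof that secant varieties are Du Bois}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chou and Song proved that the secant variety of a smooth projective variety
is Du Bois when the embedding is given by a sufficiently positive adjoint
line bundle. We obtain their theorem, together with the normality theorem of
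Ullery on which it rested, from one descending induction on the blow-up of
the ambient projective space. We also lower the exponent in the positivity
hypothesis from $2n+2$ to $n+3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\PP^N=\PP(H^0(X,L))$ be a smooth projective variety of dimension
$n\ge1$, embedded by a very ample line bundle $L$. The ground field is
algebraically closed of characteristic zero. The chords of $X$ and their limits
sweep out the secant variety $\Sigma=\Sigma(X,L)$. Ullery \cite{Ull} proved that
$\Sigma$ is normal, and Chou and Song \cite[Theorem 1.2]{CS} went on to prove that
it is Du Bois, under the following hypothesis.

\begin{assumption}\label{assumption}
Either $X$ is a curve of genus $g$ and $\deg L\ge 2g+3$, or $n\ge2$ and
$L=\omega_X\otimes A^{2n+2}\otimes B$ with $A$ very ample and $B$ nef.
\end{assumption}

The purpose of this note is to prove both results by one short argument.

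\begin{theorem}[Ullery, Chou--Song; cf.\ Theorem \ref{DB}]\label{main}
If Assumption \ref{assumption} holds, then $\Sigma(X,L)$ is normal and Du Bois.
\end{theorem}

The original proof works on the standard resolution $t\colon P\to\Sigma$ and has
four steps. The conormal bundle of a fiber of $t$ is computed and shown to split.
The theorem on formal functions then gives normality \cite{Ull}. A second use of
formal functions gives a vanishing of higher direct images \cite{CS}. Finally one
applies the splitting criterion of Koll\'ar and Kov\'acs \cite{KK}. Another proof
is due to Choi, Lacini, Park and Sheridan \cite{CLPS}, and was brought to the bound
$2n+2$ by Choi and Park \cite{CP}. It also yields projective normality, but it
needs vanishing theorems for syzygy bundles on $X^{[2]}$, which for this bound are
proved on a singular nested Hilbert scheme.

We use neither those four steps nor syzygy bundles. Let $\pi\colon Y\to\PP^N$ be
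the blow-up along $X$, with exceptional divisor $D$. Then $P$ embeds in $Y$, and
we prove that
\begin{equation}\label{key}
R^i\pi_*\II_{P/Y}(-kD)=0\qquad\text{for all } i,k\ge1 .
\end{equation}
For large $k$ this is Serre vanishing. To pass from $k+1$ to $k$ one only needs
to know the cohomology of the projections of $X$ from its tangent spaces. These
are smooth varieties, to which Kodaira vanishing and the classical theorems on
projective normality apply, just as in \cite{Ull,CS}. The case $k=1$ of
\eqref{key} gives normality and the Du Bois property at once. No result about
secant varieties is quoted in the proof.

The description of $P$ inside $Y$ goes back to Bertram \cite{Ber} and Vermeire
\cite{Ver01}, and Vermeire considered the direct images of $\II_{P/Y}$ for curves
in \cite{Ver08}. Testing the Du Bois property on an embedded resolution is an idea
of Schwede \cite{Sch}. Descending induction along a divisor is a standard device;
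Lacini \cite{Lac} uses it along a different divisor to study the syzygies of
$\Sigma$. What we add is the observation that \eqref{key} follows in this way
and is all that is needed.

It is natural to ask how much positivity is really required. The best exponent
we know of in the literature is $2n+2$. In Section 4, which is not needed for
Theorem \ref{main}, we improve it for every $n\ge2$.

\begin{theorem}[= Theorem \ref{weaker}]
Let $L=\omega_X\otimes A^{n+3}\otimes B$ with $A$ very ample and $B$ nef. Then
$\Sigma(X,L)$ is normal and Du Bois.
\end{theorem}

\section{Notation and preliminaries}

Points are closed points, and $\PP(V)$ is the space of one-dimensional quotients
of $V$. Results quoted over $\mathbb{C}$ hold over our ground field by the
Lefschetz principle.

\subsection{Geometry of secant lines}
The Hilbert scheme $X^{[2]}$ of length two subschemes is smooth and irreducible
of dimension $2n$. Each $\xi\in X^{[2]}$ spans a line $\langle\xi\rangle\subset\PP^N$.
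Put
\[
\Phi=\{(\xi,x): x\in\xi\}\ \subset\ P=\{(\xi,p): p\in\langle\xi\rangle\}\
\subset\ X^{[2]}\times\PP^N ,
\]
and let $t\colon P\to\PP^N$ be the projection. Thus $P$ is a $\PP^1$-bundle over
$X^{[2]}$, and $t(P)=\Sigma$. The universal family $\Phi$ is the blow-up of
$X\times X$ along the diagonal. So it is a smooth divisor in $P$, and
$t|_\Phi\colon\Phi\to X$ is a smooth morphism whose fiber $F_x$ over $x$ is the
blow-up $b_x\colon F_x\to X$ at $x$. In particular $t_*\OO_\Phi=\OO_X$. Let
$E_x=b_x^{-1}(x)$ and
\[
M_x=b_x^*L(-2E_x),\qquad\text{so that}\quad H^0(F_x,M_x)=H^0(X,L\otimes\mm_x^2).
\]
For a curve, $F_x=X$ and $M_x=L(-2x)$.

One calls $L$ \emph{$3$-very ample} if $H^0(L)\to H^0(L|_W)$ is onto for every
subscheme $W\subset X$ of length at most four. The next lemma is well known
\cite{Ber,Ver01} and underlies the earlier proofs as well. We prove it for
completeness. The pairing used for (2) comes from apolarity; compare
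\cite[Theorem D]{CLPS}.

\begin{lemma}\label{fibers}
Let $L$ be $3$-very ample. Then, as schemes,
\begin{enumerate}
\item $t^{-1}(X)=\Phi$;
\item $t^{-1}(p)$ is a reduced point for every $p\in\Sigma\setminus X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) No line contains a length three subscheme of $X$, so
$\langle\xi\rangle\cap X=\xi$. Hence $\Phi\subset t^{-1}(X)$ have the same fibers
over $X^{[2]}$. Since $\Phi$ is flat over $X^{[2]}$, they are equal by Nakayama's
lemma.

(2) Suppose that $t^{-1}(p)\subset X^{[2]}$ contains a subscheme $T$ of length
two. Let $Z\subset X\times T$ be the corresponding family and $W\subset X$ its
scheme-theoretic image, which has length at most four. Trivialize $L|_W$, and let
$\lambda$ be a functional on $H^0(L)$ defining $p$. The inclusion
$T\times\{p\}\subset P$ says that $\lambda\otimes1$ factors as
\[
H^0(L)\otimes\OO_T\twoheadrightarrow\OO_W\otimes\OO_T\twoheadrightarrow\OO_Z
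\xrightarrow{\ \mu\ }\OO_T .
\]
In particular $\lambda$ descends to $\OO_W$. The $\OO_T$-bilinear form $\mu(ab)$
on $\OO_Z$ is nondegenerate. Indeed, at a point $\xi\in T$ its kernel is an ideal
of $\OO_\xi$ killed by $\lambda$, and if this ideal were nonzero, $p$ would be a
point of $\xi$. So the ideal of $Z$ in $\OO_W\otimes\OO_T$ is the kernel of the
form $(\lambda\otimes1)(ab)$. This kernel is $J\otimes\OO_T$, where $J$ is the
kernel of the form $\lambda(ab)$ on $\OO_W$. Thus $Z$ is a constant family,
which is impossible because $T\to X^{[2]}$ is an embedding.
\end{proof}

\subsection{Du Bois singularities}
Every variety $Z$ carries a complex $\DB_Z$ and a map $\OO_Z\to\DB_Z$, both
functorial in $Z$. The variety is \emph{Du Bois} if this map is a
quasi-isomorphism, as it is when $Z$ is smooth. We need one basic property
(\cite{DB}, \cite[Theorem 6.5(10)]{Kol}). If $f\colon Z'\to Z$ is proper and is an
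isomorphism outside a reduced closed subscheme $S\subset Z$, and
$S'=f^{-1}(S)_{\mathrm{red}}$, then the pull-back maps give a distinguished triangle
\begin{equation}\label{triangle}
\DB_Z\longrightarrow Rf_*\DB_{Z'}\oplus\DB_S\longrightarrow Rf_*\DB_{S'}
\xrightarrow{+1}.
\end{equation}

\subsection{Normal generation}
We call a line bundle $M$ \emph{normally generated} if it is very ample and
$S^kH^0(M)\to H^0(M^k)$ is onto for all $k\ge1$. We quote three facts about a
smooth projective variety $Z$ of dimension $n$.
\begin{enumerate}
\item[(a)] If $Z$ is a curve of genus $g$, every line bundle of degree at least
$2g+1$ is normally generated (Castelnuovo; see \cite{Mum}).
\item[(b)] If $A$ is very ample, $B$ is nef and $(Z,A,B)\ne(\PP^n,\OO(1),\OO)$,
then $\omega_Z\otimes A^{n+1}\otimes B$ is normally generated
\cite[Theorem 1 and p.~57]{EL}.
\item[(c)] A tensor product of three very ample line bundles is $3$-very ample
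\cite[Theorem 1.1]{HTT}.
\end{enumerate}

\section{The Du Bois property}

We use Assumption \ref{assumption} only through the following condition.
\begin{equation}\tag{$*$}\label{star}
\begin{gathered}
\text{$L$ is $3$-very ample, every $M_x$ is normally generated, and}\\
H^i(F_x,M_x^k)=0\quad\text{for all $x\in X$ and $i,k\ge1$.}
\end{gathered}
\end{equation}
The earlier arguments pass through the same condition (cf.\ \cite{ORS}), and its
verification is taken from \cite{Ull,CS}.

\begin{lemma}\label{positivity}
Assumption \ref{assumption} implies \eqref{star}.
\end{lemma}

\begin{proof}
For curves this follows from Riemann--Roch and (a), since $\deg M_x\ge2g+1$. Let
$n\ge2$. Then $L\otimes A^{-2}$ is very ample by (b), so $L$ is $3$-very ample by
(c). The bundle $Q=b_x^*A^2(-E_x)$ is very ample, being the restriction of
$A\boxtimes\OO(1)$ to $F_x\subset X\times\PP(H^0(A\otimes\mm_x))$. As
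$\omega_{F_x}=b_x^*\omega_X((n-1)E_x)$, we have
\[
M_x=\omega_{F_x}\otimes Q^{n+1}\otimes b_x^*B .
\]
Since $F_x\not\simeq\PP^n$, this bundle is normally generated by (b). In particular
it is ample. So $M_x^k\otimes\omega_{F_x}^{-1}$ is ample for $k\ge1$, and Kodaira
vanishing applies.
\end{proof}

Recall that $\pi\colon Y\to\PP^N$ is the blow-up along $X$ and that $D$ is its
exceptional divisor. The conormal space of $X$ at $x$ consists of the linear
forms that vanish on the embedded tangent space. So the fiber of $D\to X$ over
$x$ is $D_x=\PP(H^0(L\otimes\mm_x^2))=\PP(H^0(M_x))$.

\begin{lemma}\label{embedding}
Assume \eqref{star}. Then $t$ lifts to a closed embedding $P\subset Y$ with
$P\cap D=\Phi$, and $F_x\subset D_x$ is the embedding given by $|M_x|$.
\end{lemma}

\begin{proof}
Since $t^{-1}(X)=\Phi$ is a Cartier divisor, $t$ lifts to $\tilde t\colon P\to Y$
with $\tilde t^{-1}(D)=\Phi$. For $y\in X\setminus\{x\}$, the lift sends the point
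$(\{x,y\},x)\in F_x$ to the normal direction at $x$ of the line $\overline{xy}$.
This direction is the quotient of $H^0(L\otimes\mm_x^2)$ given by evaluation at
$y$. So $\tilde t|_{F_x}$ agrees with the embedding by $|M_x|$ on a dense open
set, hence everywhere. Together with Lemma \ref{fibers}, this shows that every
nonempty fiber of $\tilde t$ is a reduced point. A proper morphism with this
property is a closed embedding.
\end{proof}

The next statement is the main step.

\begin{proposition}\label{vanishing}
Assume \eqref{star}. Then $R^i\pi_*\II_{P/Y}(-kD)=0$ for all $i,k\ge1$.
\end{proposition}

\begin{proof}
Let $i,k\ge1$. On the projective space $D_x$, condition \eqref{star} and the sequence
\[
0\to\II_{F_x/D_x}(k)\to\OO_{D_x}(k)\to M_x^k\to0
\]
give $H^i(\II_{F_x/D_x}(k))=0$. As $D$ and $\Phi$ are flat over $X$, the sheaf
$\II_{\Phi/D}(-kD)$ is flat over $X$ and restricts to $\II_{F_x/D_x}(k)$ on $D_x$.
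Hence $R^i\pi_*\II_{\Phi/D}(-kD)=0$ by Grauert's theorem \cite[III.12.9]{Har}.

A local equation of $D$ is a nonzerodivisor on $P$ and cuts out $\Phi$ there, so
we have an exact sequence
\[
0\to\II_{P/Y}(-(k+1)D)\to\II_{P/Y}(-kD)\to\II_{\Phi/D}(-kD)\to0 .
\]
Therefore the assertion for $k+1$ implies the assertion for $k$. It holds for
$k\gg0$ by Serre vanishing \cite[III.8.8]{Har}, because $-D$ is $\pi$-ample.
\end{proof}

By Lemma \ref{positivity}, the following result contains Theorem \ref{main}.

\begin{theorem}\label{DB}
If \eqref{star} holds, then $\Sigma$ is normal and Du Bois.
\end{theorem}

\begin{proof}
As for any blow-up of a smooth variety along a smooth center,
$R\pi_*\OO_Y(-D)=\II_{X/\PP^N}$. Push forward the sequence
\[
0\to\II_{P/Y}(-D)\to\OO_Y(-D)\to\OO_P(-\Phi)\to0 .
\]
By Proposition \ref{vanishing}, the map $\II_{X/\PP^N}\to t_*\OO_P(-\Phi)$ is onto
and $R^it_*\OO_P(-\Phi)=0$ for $i>0$. Next push forward
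$0\to\OO_P(-\Phi)\to\OO_P\to\OO_\Phi\to0$. Since $t_*\OO_\Phi=\OO_X$, the map
$\OO_{\PP^N}\to t_*\OO_P$ is onto, and we obtain
\begin{equation}\label{images}
\OO_\Sigma=t_*\OO_P,\qquad
R^it_*\OO_P\xrightarrow{\ \sim\ }R^it_*\OO_\Phi\quad\text{for } i>0 .
\end{equation}
As $P$ is smooth, the first equality shows that $\Sigma$ is normal.

By Lemma \ref{embedding}, $t\colon P\to\Sigma$ is an isomorphism outside $X$. The
varieties $P$, $X$ and $\Phi$ are smooth, so \eqref{triangle} reads
\[
\DB_\Sigma\longrightarrow Rt_*\OO_P\oplus\OO_X\longrightarrow Rt_*\OO_\Phi
\xrightarrow{+1}.
\]
By \eqref{images}, the second arrow is bijective on cohomology sheaves of positive
degree. In degree zero it is the surjection $\OO_\Sigma\oplus\OO_X\to\OO_X$,
$(f,g)\mapsto f|_X-g$, and $f\mapsto(f,f|_X)$ identifies $\OO_\Sigma$ with its
kernel. Hence $\OO_\Sigma\to\DB_\Sigma$ is a quasi-isomorphism.
\end{proof}

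Chou and Song also give a version for incomplete linear systems
\cite[Theorem 3.4]{CS}. It follows by their projection argument.

\begin{corollary}
Assume \eqref{star}, and let $V\subset H^0(X,L)$ be a subspace that embeds $X$ in
$\PP(V)$. If the secant variety $\Sigma'$ of $X\subset\PP(V)$ is normal, then it
is Du Bois.
\end{corollary}

\begin{proof}
The map $V\to H^0(L|_\xi)$ is onto for every $\xi\in X^{[2]}$, so $V$ has no base
point on $\Sigma$. The resulting surjection $f\colon\Sigma\to\Sigma'$ is finite,
because $f^*\OO(1)$ is ample. Since $\Sigma'$ is normal, the normalized trace
splits the composition
$\OO_{\Sigma'}\to\DB_{\Sigma'}\to Rf_*\DB_\Sigma=f_*\OO_\Sigma$. A variety $Z$ for
which $\OO_Z\to\DB_Z$ has a left inverse is Du Bois \cite[Theorem 2.3]{Kov}.
\end{proof}

\begin{remark}
Since $\Phi$ is the blow-up of $X\times X$ along the diagonal, \eqref{images} gives
$R^it_*\OO_P\simeq H^i(X,\OO_X)\otimes\OO_X$ for $i>0$. So under \eqref{star} the
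singularities of $\Sigma$ are rational exactly when $\OO_X$ has no higher
cohomology. This recovers \cite[Corollary 1.5]{CS}.
\end{remark}

\section{Du Boisness under weaker positivity}

The exponent $2n+2$ comes from applying (b) on $F_x$. It is more economical to
apply (b) on $X$ and then impose the vanishing at $x$ by a Koszul complex, in the
manner of the Castelnuovo--Mumford lemma and Skoda's theorem
(cf.\ \cite[\S1.8 and \S9.6]{Laz}).

\begin{proposition}\label{better}
Let $L=\omega_X\otimes A^{n+3}\otimes B$ with $A$ very ample and $B$ nef, and
suppose that $(X,L)\ne(\PP^n,\OO(2))$. Then \eqref{star} holds.
\end{proposition}

\begin{proof}
By (b), the bundle $G=\omega_X\otimes A^{n+1}\otimes B$ is normally generated.
So $L=G\otimes A^2$ is $3$-very ample by (c). Fix $x\in X$ and drop it from the
notation $F_x$, $E_x$, $b_x$, $M_x$. Put $U=H^0(A\otimes\mm_x)$. Then
$F\subset X\times\PP(U)$, and $H=b^*A(-E)$ is the pull-back of $\OO_{\PP(U)}(1)$.
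Hence $M=b^*G\otimes H^2$ is very ample.

Fix $k\ge1$, and let $C$ be the ample bundle $A^2\otimes B\otimes G^{k-1}$. For
$j\in\mathbb{Z}$ put
\[
N_j=b^*G^k\otimes H^j=\omega_F\otimes H^{n-1+j}\otimes b^*C .
\]
Since $H$ is nef and $b^*C$ is nef and big, Kawamata--Viehweg vanishing gives
\[
H^i(F,N_j)=0\qquad\text{for } i\ge1,\ j\ge1-n .
\]
For $j=2k$ this is the required vanishing for $M^k$. Moreover $H^n(F,N_{-n})=0$,
because its dual $H^0(F,H\otimes b^*C^{-1})$ lies in $H^0(X,A\otimes C^{-1})=0$.

Thus $H^i(F,N_{j-i})=0$ for all $i\ge1$ and $j\ge0$. As $U$ generates $H$, the
Koszul complex
\[
\cdots\to{\textstyle\bigwedge^3}U\otimes N_{j-2}\to
{\textstyle\bigwedge^2}U\otimes N_{j-1}\to U\otimes N_j\to N_{j+1}\to0
\]
is exact. It follows that $U\otimes H^0(N_j)\to H^0(N_{j+1})$ is onto for $j\ge0$.
Writing products of spaces of sections for the spans of products, we get
\[
H^0(M^k)=H^0(G^k)\cdot U^{2k}=\bigl(H^0(G)\cdot U^2\bigr)^k ,
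\]
where the second equality is the normal generation of $G$. Since
$H^0(G)\cdot U^2\subset H^0(M)$, the bundle $M$ is normally generated.
\end{proof}

\begin{theorem}\label{weaker}
Let $L=\omega_X\otimes A^{n+3}\otimes B$ with $A$ very ample and $B$ nef. Then
$\Sigma(X,L)$ is normal and Du Bois.
\end{theorem}

\begin{proof}
By Proposition \ref{better} and Theorem \ref{DB}, only $(X,L)=(\PP^n,\OO(2))$
remains. There the affine cone over $\Sigma$ is the variety of symmetric matrices
of rank at most two, which is the quotient of the space of $(n+1)\times2$ matrices
by the orthogonal group $\mathrm{O}_2$. A quotient of a vector space by a reductive
group is normal with rational singularities \cite{Bou}. So the same is true of
$\Sigma$, and rational singularities are Du Bois \cite{Kov}.
\end{proof}

\begin{remark}
The exponent $n+3$ cannot be lowered in Proposition \ref{better}. On a smooth
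quadric of dimension $n\ge2$ with $A=\OO(1)$, the bundle
$\omega_X\otimes A^{n+2}=\OO(2)$ has degree two on a line, so it is not $3$-very
ample. We make no claim that the exponent is optimal in Theorem \ref{weaker}.
\end{remark}

\end{document}
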